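\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\red}{\mathrm{red}}
\newcommand{\kb}{\overline{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
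\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A Jordan theorem for algebraic group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected subgroup scheme of $\GL_n$ over any field, of characteristic $p\geq 0$. We show that $G$ has a normal series of bounded length in which each factor is unipotent, of multiplicative type, a normal subgroup of a semisimple group, or of bounded order. The bounds depend only on $n$. A version for disconnected $G$ extends the theorems of Jordan and Larsen--Pink to group schemes. We determine the structure of $G$ modulo its restricted unipotent radical when $p>n+1$, and up to bounded index over any perfect field with $p\neq2$. We also classify the connected groups with no non-trivial unipotent subgroups over perfect fields with $p\neq 2,3$. This answers a question of Sercombe over these fields, and we show that neither hypothesis can be dropped.
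\end{abstract}

\maketitle

\section{Introduction}

A smooth connected affine group over a perfect field is assembled from a unipotent group, a torus and a semisimple group. Finite linear groups admit a similar description, provided one tolerates a bounded error. In characteristic $0$ this is Jordan's theorem. In characteristic $p$, Larsen and Pink \cite{LP} proved that a finite subgroup of $\GL_n$ is assembled from a $p$-group, an abelian group, some finite simple groups of Lie type, and a group of order bounded in terms of $n$.

Much less is known about group schemes which are not smooth. Sercombe \cite{Se} showed that every affine algebraic group $G$ has a largest unipotent normal subgroup, the \textit{restricted unipotent radical} $\Rad_u(G)$. He calls $G$ \textit{pseudo-$p$-reductive} if $\Rad_u(G)=1$, and \textit{$p$-reductive} if this holds over an algebraic closure. One would like to know how far such groups can be from reductive groups. A complete list is out of reach at present: it would include the simple Lie algebras, which have not been classified in characteristics $2$ and $3$.

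We will show that all of this exotic behaviour is confined to a bounded error, just as for finite groups.

Throughout, $k$ is a field of characteristic $p\geq 0$, with algebraic closure $\kb$. A \textit{$k$-group} is an affine group scheme of finite type over $k$, and subgroups are closed $k$-subgroup schemes. The \textit{order} of a finite $k$-scheme is the dimension of its coordinate algebra, and the \textit{index} $[G:H]$ is the order of $G/H$. In a \textit{normal series} every term is normal in the whole group.

We say that a $k$-group is \textit{of Lie type} if it is a normal subgroup of an adjoint semisimple $k$-group, or a direct product of (constant) finite simple groups of Lie type in characteristic $p$. For example, an adjoint semisimple group and all of its Frobenius kernels are of Lie type. Set
$$J(n):=(3n)^{2n^4}.$$

\begin{thm}\label{jordan} Let $k$ be a field and let $G$ be a subgroup of $\GL_n$.

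(a) Suppose $G$ is connected. Then $G$ has a normal series of length at most $6n^2+3$, each factor of which is unipotent, of multiplicative type, of Lie type, or infinitesimal of order at most $J(n)$.

(b) Suppose $k$ is separably closed. Then some open subgroup of $G$, of index bounded in terms of $n$ alone, has such a series.
\end{thm}

No hypothesis is made on $p$, or on the dimension or height of $G$. The proof does not use any classification of simple Lie algebras.

Call a composition factor of an infinitesimal $\kb$-group \textit{exceptional} unless it is $\alpha_p$, $\mu_p$, or a composition factor of the first Frobenius kernel of a semisimple group.

\begin{cor}\label{factors} Let $G$ be an infinitesimal subgroup of $\GL_n$ over an algebraically closed field. The product of the orders of the exceptional composition factors of $G$, taken with multiplicity, is bounded in terms of $n$ alone.
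\end{cor}

We next turn to the quotient $G/\Rad_u(G)$. Let us call a connected $k$-group $G$ \textit{standard} if there is a homomorphism $\rho:G\to S$ to an adjoint semisimple $k$-group such that:

(S1) $\ker\rho$ is central and of multiplicative type;

(S2) $\rho(G)_{\kb}$ contains a non-trivial normal subgroup of each simple factor of $S_{\kb}$.

[This is unrelated to the use of the word ``standard'' for pseudo-reductive groups.] Reductive groups are standard. When $p>3$, condition (S2) says that $\rho(G)$ contains the image $M$ of the first Frobenius kernel of the simply connected cover of $S$. Thus $\rho(G)$ is the preimage of an arbitrary connected subgroup of the semisimple group $S/M$. If $p\neq2$ then standard groups are $p$-reductive, by Lemma \ref{stdnormal}. The next two theorems go in the opposite direction.

\begin{thm}\label{boundedindex} Assume $k$ is perfect. Let $G$ be a connected subgroup of $\GL_n$. There exist a connected subgroup $H$ of $G$ of index at most $J(n)$, and a unipotent normal subgroup $U$ of $H$, such that $H/U$ is standard. If $p\neq 2$ then $U=\Rad_u(H)$.
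\end{thm}

\begin{thm}\label{largep} Let $k$ be any field of characteristic $p>n+1$. A connected subgroup of $\GL_n$ is pseudo-$p$-reductive if and only if it is $p$-reductive, if and only if it is standard.
\end{thm}

The inequality $p>n+1$ is best possible and, in contrast with Jordan's theorem, the subgroup $H$ cannot always be chosen normal in $G$; see Example \ref{witt}.

As in \cite{Se}, a $k$-group is \textit{tame} if it has no non-trivial unipotent subgroups. Sercombe asks which groups are tame. He shows in \cite[Thm.\ 1.3]{Se} that a connected tame group is commutative if $k=\kb$, or under suitable solvability hypotheses. We answer his question for connected groups over most perfect fields.

\begin{thm}\label{tame} Assume $k$ is perfect and $p\neq 2,3$. Let $G$ be a connected $k$-group. The following are equivalent:

(i) $G$ is tame;

(ii) $G$ is standard, with $S$ anisotropic;

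(iii) $G$ is a central extension of a subgroup of an anisotropic semisimple $k$-group by a group of multiplicative type.
\end{thm}

Theorem \ref{boundedindex} gives the same answer in every characteristic, up to bounded index.

\begin{cor}\label{tamecor} Assume $k$ is perfect. Every connected tame subgroup of $\GL_n$ has a subgroup of index at most $J(n)$ which is standard, with $S$ anisotropic.
\end{cor}

Both hypotheses of Theorem \ref{tame} are needed. Over imperfect fields, tame groups turn out to be about as varied as arbitrary groups.

\begin{thm}\label{sharp} (a) For $p=2$ and for $p=3$, there is a perfect field of characteristic $p$ over which some simple group of height $1$ is tame but not standard.

(b) If $k$ is imperfect then every $k$-group of height $1$ is a central quotient of a tame $k$-group of height $1$.

(c) If $k$ is a local or global function field then every $k$-group is the quotient of a tame $k$-group by an infinitesimal normal subgroup.
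\end{thm}

We now compare these results with earlier work. The strategy of repeatedly shrinking an ambient algebraic group comes from \cite{LP}, and we use the main theorem of that paper for the \'etale part of Theorem \ref{jordan}(b). Non-smooth subgroups have been classified in some special situations, such as subgroups of $\SL_2$ by Knop \cite{Kn} and parabolic subgroup schemes by Wenzel \cite{We}. For $p$ large, Balaji--Deligne--Parameswaran \cite{BDP} describe the subgroups which are infinitesimally saturated. For Lie algebras, Theorem \ref{largep} is essentially due to Strade \cite{St} (see also \cite{HS}), and Theorem \ref{tame} comes from Premet's solution \cite{P1,P2} of a conjecture of Kostrikin. We use these results, and pass from them to groups of arbitrary height and dimension.

Two problems are not settled here. We do not list all tame groups over perfect fields of characteristic $2$ or $3$, and we do not determine the optimal value of $J(n)$.

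\section{Normal series of bounded length}

This section contains the proofs of Theorem \ref{jordan} and Corollary \ref{factors}.

We write $G^\circ$ for the identity component of $G$ and, if $p>0$, $G_r$ for its $r$'th Frobenius kernel. We freely use the equivalence between groups of height $\leq1$ and restricted Lie algebras \cite[II, \S 7]{DG}. Under it, the $G$-stable restricted subalgebras of $\Lie(G)$ correspond to the normal subgroups of $G$ contained in $G_1$. We also use the fact that a normal subgroup of a connected group is central if it is \'etale or of multiplicative type \cite[12.38, 12.39]{Mi}.

The index is multiplicative in towers. If $B$ and $H$ are subgroups of $G$ and $[G:H]$ is finite, then $[B:B\cap H]\leq[G:H]$, because $B/(B\cap H)$ is a subscheme of $G/H$.

The following estimate is the source of our uniformity in $p$. Call a subgroup $N$ of a semisimple group $S$ \textit{linearly defined} if it is the scheme-theoretic preimage under $\Ad$ of a linear subspace of $\End(\Lie(S))$. The stabiliser of a subspace of $\Lie(S)$ is linearly defined. If $S$ is adjoint then so is the centraliser of any subset of $S(k)$.

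\begin{lem}\label{bezout} Assume $k=\kb$. Let $S$ be a semisimple group of dimension at most $d$, where $d\geq1$, and let $N$ be a linearly defined subgroup of $S$. Then $[N:N^\circ_{\red}]\leq(8d)^d$. If $S$ is adjoint then $[N:N^\circ_{\red}]\leq(4d)^d$.
\end{lem}

\begin{proof} The center $Z$ of $S$ is contained in $N$, and has order at most $2^d$. Put $\overline S:=S/Z$ and $\overline N:=N/Z$. Since $N^\circ_{\red}$ maps onto $\overline N{}^\circ_{\red}$, it suffices to show that $[\overline N:\overline N{}^\circ_{\red}]\leq(4d)^d$. The map $\overline N\to\overline N/\overline N{}^\circ_{\red}$ is smooth with connected fibres. So this index is the sum of the multiplicities of the irreducible components of $\overline N$.

Let $\nu$ be the number of positive roots, and let $\Omega$ be the big cell of $\overline S$. It is an open subset of an affine space, with a coordinate $u_\alpha$ for each root group and with the simple roots $t_i$ as coordinates on the maximal torus. The matrix by which the $\alpha$-root group acts on $\Lie(S)$ has degree at most $3$ in $u_\alpha$. Let $\theta$ be the sum of the highest roots of the simple factors; its height is at most $\nu$. After multiplication by the unit $t^\theta$, the matrix by which the torus acts has polynomial entries of degree at most $2\nu$ in the $t_i$. Hence the entries of $t^\theta\Ad$ on $\Omega$ are polynomials of degree at most $6\nu+2\nu\leq4d$.

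Choose $s\in\overline S(k)$ such that $s\Omega$ meets every component of $\overline N$. Then $s^{-1}\overline N\cap\Omega$ has pure codimension, say $c$, and is cut out in $\Omega$ by polynomials of degree at most $4d$. Take $c$ general linear combinations of these polynomials. Each component of $s^{-1}\overline N\cap\Omega$ is a component of their zero scheme, with at least the same multiplicity. By the refined B\'ezout theorem \cite[\S 12.3]{Fu}, the sum of these multiplicities is at most $(4d)^c$.
\end{proof}

Over an imperfect field, neither reduced subgroups nor unipotent radicals need descend from $\kb$. The next two lemmas repair this, at the cost of a Frobenius kernel of bounded order.

\begin{lem}\label{smoothen} Let $N$ be a $k$-group such that $\dim\Lie(N)\leq d$ and $[N_{\kb}:(N_{\kb})^\circ_{\red}]\leq j$. Then $N$ has an infinitesimal normal subgroup $I$ of order at most $j^d$ such that $N/I$ is smooth.
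\end{lem}

\begin{proof} We may assume $p>0$. By \cite[III, \S 3, no.\ 6]{DG}, the completed local ring of $N_{\kb}$ at the identity has the form
$$\kb[[z_1,\dots,z_l]]/(z_1^{p^{e_1}},\dots,z_m^{p^{e_m}}),\qquad m\leq l\leq d.$$
Here $p^{e_1+\dots+e_m}\leq j$. Let $r$ be the largest $e_i$, or $0$ if $m=0$. The $p^r$'th powers in this ring form a power series ring, so $N/N_r$ is smooth. The order of $N_r$ is at most $p^{rd}\leq j^d$.
\end{proof}

\begin{lem}\label{smoothseries} Let $A$ be a smooth connected $k$-group of dimension at most $d$, where $d\geq1$. Then $A$ has a normal series whose five factors, from the bottom up, are: infinitesimal of order at most $d^d$; of multiplicative type; unipotent; of multiplicative type; adjoint semisimple.
\end{lem}

\begin{proof} Let $V:=\Lie(A)$, and let $E\subseteq\End(V)$ be the algebra spanned by $\Ad(A)$, that is, the smallest linear subspace containing this subscheme. We first arrange that $E$ modulo its radical is a separable algebra. This is automatic if $p=0$.

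Suppose $p>0$, and let $p^e$ be the largest power of $p$ not exceeding $d$. Let $K$ be the center of a simple quotient of $E$. Then $K$ acts on a composition factor of $V$, so $[K:k]\leq d$. Hence $K\cdot k^{1/p^e}$ is separable over $k^{1/p^e}$. So the desired property holds after base change by the $e$'th power of the Frobenius map of $k$. This replaces $A$ by $A^{(p^e)}\cong A/A_e$, and $A_e$ has order at most $d^d$. We have found the first factor.

Now the direct sum $W$ of the composition factors of $V$ is an absolutely semisimple $A$-module. So the image $L$ of $A$ in $\GL(W)$ is reductive. The groups $Z(L)$ and $L/Z(L)$ are the last two factors.

Let $Z$ be the largest subgroup of multiplicative type in $Z(A)$. Its formation commutes with field extension \cite[IV, \S 3, Thm.\ 1.1]{DG}. It remains to show that $\ker(A\to L)/Z$ is unipotent. Since $\ker(A\to L)/\ker\Ad$ is unipotent, we need only consider $(\ker\Ad)/Z$, and we may assume $k=\kb$.

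If $(\ker\Ad)/Z$ is not unipotent then it contains $\mu_\ell$ for some prime $\ell$, possibly $\ell=p$, by \cite[XVII, Thm.\ 4.6.1]{SGA3}. Every alternating pairing $\mu_\ell\times\mu_\ell\to Z$ is trivial, so the preimage $D$ of $\mu_\ell$ is commutative and of multiplicative type. The centraliser $Z_A(D)$ is therefore smooth, with Lie algebra $V^D=V$. Hence $D$ is central, contradicting the choice of $Z$.
\end{proof}

Finally we recall \cite[Thm.\ 0.2]{LP}. For each $d$ there is a constant $J'(d)$ such that any finite subgroup $\Gamma$ of $\GL_d(k)$ has normal subgroups $\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1$ with the following properties: $[\Gamma:\Gamma_1]\leq J'(d)$; $\Gamma_1/\Gamma_2$ is a direct product of finite simple groups of Lie type in characteristic $p$; $\Gamma_2/\Gamma_3$ is abelian of order not divisible by $p$; and $\Gamma_3$ is a $p$-group. If $p=0$ then $\Gamma_1=\Gamma_2$ and $\Gamma_3=1$.

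\underline{Proof of Theorem \ref{jordan}.}

Call a $k$-group \textit{$d$-admissible} if it is unipotent, of multiplicative type, of Lie type, or infinitesimal of order at most $(8d)^{d^2}$. Since $(8n^2)^{n^4}\leq J(n)$, the theorem is the case $A=\GL_n$ of the following.

\begin{prop}\label{general} Let $A$ be a smooth connected $k$-group of dimension at most $d$, and let $G$ be a subgroup of $A$. Suppose $G$ is connected or $k$ is separably closed. Then some open subgroup of $G$, of index bounded in terms of $d$ alone, has a normal series of length at most $6d+3$ with $d$-admissible factors.
\end{prop}

\begin{proof} We induct on $d$, the case $d=0$ being trivial. Intersecting $G$ with the series of Lemma \ref{smoothseries} gives four $d$-admissible factors. What remains is a quotient $\overline G$ of $G$, embedded in an adjoint semisimple group $S$.

Let $M$ be the kernel of the action of $S$ on $S/\overline G$. This is the largest normal subgroup of $S$ contained in $\overline G$. It is of Lie type, and it is our fifth factor. The group $S':=S/M$ is semisimple, and its subgroup $G':=\overline G/M$ satisfies:
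\begin{equation}\label{corefree}\text{$G'$ contains no non-trivial normal subgroup of $S'$.}\end{equation}
Let $\h:=\Lie(G')$. There are two cases.

First suppose $\h=0$, so $G'$ is \'etale. If $G$ is connected then $G'=1$ and we are done. Otherwise $k$ is separably closed, so $G'$ is a constant finite group. By (\ref{corefree}) it meets $Z(S')=\ker\Ad$ trivially, so it embeds in $\GL_d(k)$. The Larsen--Pink theorem gives a subgroup of bounded index with three further $d$-admissible factors. Its preimage in $G$ is as required, since $8\leq6d+3$.

Now suppose $\h\neq0$. Let $N$ be the stabiliser of $\h$ in $S'$; it contains $G'$. If $N=S'$ then $G'_1$ (or $G'^\circ$, when $p=0$) is normal in $S'$, contrary to (\ref{corefree}). So $N\neq S'$. As $S'$ is smooth and connected, it follows that $\dim N<\dim S'\leq d$.

By Lemmas \ref{bezout} and \ref{smoothen}, $N$ has an infinitesimal normal subgroup $I$ of order at most $(8d)^{d^2}$ such that $N/I$ is smooth. We take $G'\cap I$ as the sixth factor. The group $A':=(N/I)^\circ$ is smooth and connected of dimension at most $d-1$. Its index in $N/I$ is at most $(8d)^d$, again by Lemma \ref{bezout}. Now apply the inductive hypothesis to the intersection of $A'$ with $G'/(G'\cap I)$, and take preimages in $G$. The resulting series has length at most $6+6(d-1)+3$.
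\end{proof}

\underline{Proof of Corollary \ref{factors}.}

\begin{proof} Refine the series of Theorem \ref{jordan}(a) to a composition series. Factors which are unipotent or of multiplicative type contribute only $\alpha_p$ and $\mu_p$. An infinitesimal normal subgroup of a semisimple group $S$ is normal in some $S_r$, and $S_{i+1}/S_i\cong(S^{(p^i)})_1$. So factors of Lie type contribute nothing exceptional. The product in question is therefore at most $J(n)^{6n^2+3}$.
\end{proof}

\section{Standard groups}

Here we prove Theorems \ref{boundedindex} and \ref{largep}.

We need the following facts about an adjoint simple group $S$ over $\kb$. First, $S$ fixes no non-zero vector of $\Lie(S)$, as $Z(S)=1$. Next, suppose $p>2$. Then $\Lie(S)$ has a unique minimal non-zero ideal $\m$, which is a non-abelian simple restricted Lie algebra and is $S$-stable \cite{Ho}. The corresponding group $M$ of height $1$ is thus the unique minimal non-trivial normal subgroup of $S$. In particular $Z_S(M)=1$.

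If $p>3$ then the algebras $\m$ are the \textit{classical} simple Lie algebras, and $\Der(\m)=\Lie(S)$ by \cite{Ho}. So the embedding $S\to\Aut(\m)$ is bijective on Lie algebras. Consequently:
\begin{equation}\label{autclassical}
\parbox{0.85\textwidth}{If $p>3$ and $\s$ is a $k$-form of a direct sum of classical simple Lie algebras, then $\Aut(\s)^\circ$ is an adjoint semisimple $k$-group. Any subgroup of it whose Lie algebra contains $\ad\s$ satisfies (S2).}
\end{equation}

\begin{lem}\label{stdnormal} Let $G$ be standard. If $p>2$ then every non-trivial normal subgroup of $\rho(G)_{\kb}$ contains the minimal normal subgroup of some simple factor of $S_{\kb}$. If $p\neq2$ then $G$ is $p$-reductive.
\end{lem}

\begin{proof} We may assume $k=\kb$. If $p=0$ then $\rho(G)=S$ and $G$ is reductive, so suppose $p>2$. By (S2), $\rho(G)$ contains the minimal normal subgroup $M$ of each simple factor. Let $V$ be a normal subgroup of $\rho(G)$ containing none of them. Each $M$ is simple, so $V\cap M=1$ and $V$ centralises $M$. Thus $V$ projects trivially to every simple factor, and $V=1$. The second assertion follows, since a unipotent subgroup of $G$ meets $\ker\rho$ trivially and no $M$ is unipotent.
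\end{proof}

\underline{Proof of Theorem \ref{boundedindex}.}

Assume $k$ is perfect, and let $G$ be a connected subgroup of $\GL_n$. A subgroup of finite index in $G$ has the same underlying space as $G$, so is connected.

\begin{proof} We construct a descending chain of smooth connected subgroups $A$ of $\GL_n$, beginning with $\GL_n$, such that $H:=G\cap A$ has finite index in $G$.

Given $A$, let $d:=\dim A$ and let $\mathscr R(A)$ be its solvable radical. Let $S$ be the adjoint quotient of $A/\mathscr R(A)$, with projection $\pi:A\to S$. Put $\overline H:=\pi(H)$ and $\h:=\Lie(\overline H)$. We shrink $A$ in either of the following situations.

(1) The subspace $\h$ is not $S$-stable. Let $N$ be its stabiliser in $S$.

(2) The group $\overline H$ has a non-trivial \'etale normal subgroup $K$. Let $N:=Z_S(K)$.

In both cases $N$ is a proper subgroup of $S$ which contains $\overline H$, and $N_{\kb}$ is linearly defined. Let $A':=\pi^{-1}(N)^\circ_{\red}$. It is a smooth connected $k$-group of smaller dimension than $A$. It contains $\mathscr R(A)$ and maps onto $N^\circ_{\red}$. Since $H\subseteq\pi^{-1}(N)$, Lemma \ref{bezout} gives
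$$[H:G\cap A']\leq[\pi^{-1}(N):A']\leq[N:N^\circ_{\red}]\cdot[\ker\pi:\mathscr R(A)]\leq(4d)^d\,2^d.$$
So we eventually reach an $A$ for which neither (1) nor (2) holds, and
$$[G:H]\leq\prod_{d=1}^{n^2}(8d)^d\leq J(n).$$

Write $S=S'\times S''$, where $S'_{\kb}$ is the product of those simple factors to which $\h_{\kb}$ projects non-trivially. This decomposition is Galois-stable, so is defined over $k$.

Let $X$ be a simple factor of $S'_{\kb}$, and take $x\in\h_{\kb}$ with non-zero component in $\Lie(X)$. There exists $s\in X(\kb)$ with $\Ad(s)x\neq x$. Since (1) fails, $\Ad(s)x-x$ lies in $\h_{\kb}\cap\Lie(X)$. So this intersection is non-zero and $X$-stable. It yields a non-trivial normal subgroup of $X$ contained in $\overline H_{\kb}$ (of height $1$, if $p>0$).

The normal subgroup $\overline H\cap S''$ of $\overline H$ has Lie algebra $0$. Since (2) fails, it is trivial. Hence the projection $H\to S'$ has kernel $H\cap\ker\pi$. Let $U:=H\cap\mathscr R_u(A)$, where $\mathscr R_u(A)$ is the usual unipotent radical. Then $(H\cap\ker\pi)/U$ lies in the center of the reductive group $A/\mathscr R_u(A)$. So $H/U\to S'$ satisfies (S1) and (S2).

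If $p\neq2$ then $H/U$ is $p$-reductive by Lemma \ref{stdnormal}, and so $U=\Rad_u(H)$.
\end{proof}

Theorem \ref{largep} requires two more lemmas. The first shows that the pathologies of \cite[Ex.\ 3.3]{Se}, which occur in $\GL_p$, cannot occur in any smaller dimension.

\begin{lem}\label{trace} Assume $p>n$. Let $G$ be a pseudo-$p$-reductive subgroup of $\GL_n$. Then every normal subgroup $C$ of $G$ is $p$-reductive.
\end{lem}

\begin{proof} Let $E\subseteq\End(k^n)$ be the algebra spanned by $C$. Its annihilator is the kernel of the $G$-equivariant map $\End(k^n)^*\to\mathcal O(C)$. So $E$ is a $G$-submodule under conjugation, and its formation commutes with field extension. The same is then true of the radical $R$ of the form $\tr(xy)$ on $E$.

Since $p>n$, Newton's identities show that $R_{\kb}$ is a nil ideal. It is therefore the Jacobson radical of $E_{\kb}$. The group $C\cap(1+R)$ is unipotent and normal in $G$, so is trivial. Any unipotent normal subgroup of $C_{\kb}$ acts trivially on the composition factors of the $C_{\kb}$-module $\kb{}^n$. Hence it lies in $1+R_{\kb}$, and is trivial.
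\end{proof}

\begin{lem}\label{central} Let $G$ be a connected $k$-group, with normal subgroups $Z\subseteq C$. If $Z$ and $C/Z$ are of multiplicative type, then $C$ is central and of multiplicative type.
\end{lem}

\begin{proof} The group $G$ centralises $Z$ and $C/Z$. So the commutator defines a homomorphism $G\to\underline{\Hom}(C/Z,Z)$. The target is \'etale, so $C$ is central. A commutative extension of groups of multiplicative type is of multiplicative type.
\end{proof}

We will also use the following observation. Let $C$ be a $\kb$-group, and let $Z$ be a central subgroup of multiplicative type such that $C/Z$ is a finite \'etale $p$-group. Since $Z(\kb)$ is uniquely $p$-divisible, this central extension splits uniquely on points. That is:
\begin{equation}\label{sylow}\text{$C(\kb)=Z(\kb)\times P$, where $P$ is the set of elements of $p$-power order.}\end{equation}

\underline{Proof of Theorem \ref{largep}.}

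We use Strade's theorem \cite{St}: if $p>2$, a semisimple Lie algebra over $\kb$ with a faithful module of dimension $p-1$ is a direct sum of classical simple algebras, or is the Witt algebra. For $p>3$ the Witt algebra has no faithful module of smaller dimension.

\begin{proof} The case $n=1$ is trivial, so we may assume $p>3$. By Lemma \ref{stdnormal}, we need only show that a connected pseudo-$p$-reductive subgroup $G$ of $\GL_n$ is standard. Let $\g:=\Lie(G)$, with center $\z$.

Let $W_1,\dots,W_m$ be the composition factors of $\kb{}^n$ as a $\g_{\kb}$-module. By Lemma \ref{trace} the group $G_1$ is $p$-reductive, so $\g_{\kb}$ acts faithfully on $\bigoplus W_i$. Since $\dim W_i<p$, the proof of Lie's theorem shows that the solvable radical of $\g_{\kb}$ acts on each $W_i$ by scalars. So this radical equals $\z_{\kb}$, and is toral.

Subtracting $\tr_{W_i}(x)/\dim W_i$ from the action of each $x\in\g_{\kb}$ on $W_i$ gives a faithful $n$-dimensional module for $(\g/\z)_{\kb}$. As $n<p-1$, Strade's theorem says that $(\g/\z)_{\kb}$ is a direct sum of classical simple algebras. By (\ref{autclassical}), the adjoint action gives a homomorphism $\rho:G\to S:=\Aut(\g/\z)^\circ$ satisfying (S2).

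It remains to check (S1). The group $C:=\ker\rho$ has Lie algebra $\z$, so $C_1$ is of multiplicative type. By \cite[Cor.\ 1.6]{Se}, a connected group whose first Frobenius kernel is of multiplicative type is itself of multiplicative type. This applies to $C^\circ$, which is therefore central in $G$.

The \'etale group $C/C^\circ$ is central in $G/C^\circ$. By (\ref{sylow}), its Sylow $p$-subgroup lifts to a finite $p$-group $P$ which is normal in $C(\kb)$. Since $C_{\kb}$ is generated by $C^\circ_{\kb}$ and $C(\kb)$, the group $P$ is normal in $C_{\kb}$. So $P=1$ by Lemma \ref{trace}. Hence $C/C^\circ$ is of multiplicative type, and Lemma \ref{central} completes the proof.
\end{proof}

\begin{example}\label{witt} Assume $k=\kb$ and $p>3$. Let $B:=k[x]/(x^p)$ and $G:=\Aut(B)\subseteq\GL_p$. Then $\Lie(G)$ is the Witt algebra, which is simple and not classical. By Lemma \ref{stdnormal}, no standard group has a normal subgroup isomorphic to $G_1$.

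The group $G_1$ is $p$-reductive and acts faithfully on $B/k$. So Theorem \ref{largep} fails when $p=n+1$.

The reduced subgroup $G_{\red}$ is the stabiliser of the ideal $(x)$. It is connected, and $G=G_1G_{\red}$. A normal subgroup $H$ of finite index in $G$ contains $G_{\red}$, so its Lie algebra is a non-zero ideal of the Witt algebra. Hence $H=G$. Any unipotent normal subgroup $U$ meets $G_1$ trivially, so $G/U$ is not standard. Thus in Theorem \ref{boundedindex} we cannot require $H$ to be normal.
\end{example}

\section{Groups without unipotent subgroups}

In this last section we prove Theorem \ref{tame}, Corollary \ref{tamecor} and Theorem \ref{sharp}.

Suppose $p>0$. A unipotent $k$-group which is not \'etale has a non-zero $x$ in its Lie algebra with $x^{[p]}=0$, and so contains $\alpha_p$. Hence a $k$-group is tame if and only if it contains neither $\alpha_p$ nor a non-trivial \'etale $p$-group.

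\begin{lem}\label{tamequot} Assume $k$ is perfect. Let $Z$ be a central subgroup of multiplicative type in a $k$-group $G$. Then $G$ is tame if and only if $G/Z$ is tame.
\end{lem}

\begin{proof} A unipotent subgroup of $G$ maps injectively to $G/Z$. Conversely, copies of $\alpha_p$ in $G/Z$ lift to $G$ by \cite[XVII, Thm.\ 6.1.1]{SGA3}, as do copies of $\mathbb G_a$ when $p=0$. An \'etale $p$-subgroup lifts by (\ref{sylow}) and Galois descent.
\end{proof}

\begin{lem}\label{aniso} Assume $k$ is perfect. Every anisotropic semisimple $k$-group is tame. A standard $k$-group $G$ is tame if and only if $S$ is anisotropic.
\end{lem}

\begin{proof} Let $S$ be semisimple and anisotropic. A non-zero nilpotent element of $\Lie(S)$ would be unstable, so by \cite[Thm.\ 4.2]{Ke} it would be destabilised by a non-trivial cocharacter defined over $k$. A non-trivial \'etale $p$-subgroup would determine a canonical proper parabolic subgroup of $S_{\kb}$ by \cite[\S 3]{BT}, and this would descend to $k$. Both are impossible, so $S$ is tame. By Lemma \ref{tamequot}, a standard group with $S$ anisotropic is then tame.

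Conversely, let $G$ be standard and suppose $S$ has a non-trivial cocharacter $\lambda$ over $k$. Let $\m$ be the largest $S$-submodule of $\Lie(\rho(G))$. Its formation commutes with extension to $\kb$. By (S2), every simple factor of $S_{\kb}$ acts non-trivially on $\m_{\kb}$, so $\lambda$ has a non-zero weight on $\m$. A corresponding weight vector is nilpotent. Hence $\rho(G)$ is not tame, and neither is $G$ by Lemma \ref{tamequot}.
\end{proof}

\underline{Proof of Corollary \ref{tamecor}.}

\begin{proof} Take $H$ and $U$ as in Theorem \ref{boundedindex}. Since $H$ is tame, $U=1$. Now apply Lemma \ref{aniso}.
\end{proof}

\underline{Proof of Theorem \ref{tame}.}

An element $c$ of a Lie algebra is a \textit{sandwich} if $(\ad c)^2=0$. Suppose $p>3$. The sandwiches are closed under the bracket, so by the Engel--Jacobson theorem their span consists of $\ad$-nilpotent elements \cite[\S 2.3]{PS}. Premet \cite{P1,P2} proved that a finite-dimensional Lie algebra over $\kb$ with no non-zero sandwiches lies between $\s$ and $\Der(\s)$, for some direct sum $\s$ of classical simple algebras; see \cite[\S 3.1]{PS}.

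\begin{proof} Clearly (ii) implies (iii). By Lemmas \ref{tamequot} and \ref{aniso}, (iii) implies (i). So let $G$ be tame. By Lemma \ref{aniso}, it suffices to show that $G$ is standard. If $p=0$ then $G$ is reductive, so assume $p>3$.

Let $Z$ be the largest central subgroup of multiplicative type, and let $\overline G:=G/Z$. Then $\overline G$ is tame by Lemma \ref{tamequot}. As $k$ is perfect, a commutative $k$-group is the product of a unipotent group and a group of multiplicative type. So any commutative normal subgroup of $\overline G$ is of multiplicative type, and hence is trivial by Lemma \ref{central}. In particular $\overline G$ has trivial center, and so does $\g:=\Lie(\overline G)$.

The span of the sandwiches in $\g_{\kb}$ is Galois-stable, so it descends to $k$. If it were non-zero then $\g$ would contain a non-zero $\ad$-nilpotent element. This would be $p$-nilpotent since $\g$ has trivial center, contradicting tameness. So Premet's theorem applies to $\g_{\kb}$.

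The outer derivation algebra of a sum of classical simple algebras is abelian. Hence $\s:=[\g,\g]$ is a $k$-form of such a sum, and $\g$ acts faithfully on it. By (\ref{autclassical}), the homomorphism $\overline G\to\Aut(\s)^\circ$ satisfies (S2). Its kernel is \'etale, so is central, so is trivial. Thus $G\to\Aut(\s)^\circ$ has kernel $Z$, and $G$ is standard.
\end{proof}

For Theorem \ref{sharp}(a) we need a way to construct tame forms, and a way to recognise that they are not standard.

\begin{lem}\label{loop} Let $F$ be an algebraically closed field of characteristic $p>0$, and let $\ell\neq p$ be a prime. Let $\g$ be a restricted Lie algebra over $F$ which is graded by $(\mathbb Z/\ell)^3$, with $\g_\gamma^{[p]}\subseteq\g_{p\gamma}$. Suppose $x^{[p]}\neq0$ for every non-zero homogeneous $x$. Then the group of height $1$ associated to $\g$ has a tame form over some perfect extension $k$ of $F$.
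\end{lem}

\begin{proof} Let $\Lambda:=\mathbb Z[1/p]^3$, so $\Lambda/\ell\Lambda=(\mathbb Z/\ell)^3$. Write the group algebra $F[\Lambda]$ as the span of monomials $t^a$. The fraction field $k$ of $F[\ell\Lambda]$ is perfect. Put
$$\mathfrak L:=\bigoplus_{a\in\Lambda}\g_{a\bmod\ell}\,t^a.$$
Then $\mathfrak L\otimes_{F[\ell\Lambda]}k$ is a $k$-form of $\g$. Let $0\neq x\in\mathfrak L$, and let $x_at^a$ be its lowest term in the lexicographic order. By Jacobson's formula, the coefficient of $t^{pa}$ in $x^{[p]}$ is $x_a^{[p]}\neq0$. Clearing denominators, we see that the associated $k$-group does not contain $\alpha_p$.
\end{proof}

\begin{lem}\label{coroot} Assume $k=\kb$. Let $G$ be a standard group of height $1$ whose Lie algebra $\g$ is non-abelian and simple. Let $\tor$ be a self-centralising toral subalgebra of $\g$, and let $\alpha$ be a non-zero weight of $\tor$ such that $[\g_\alpha,\g_{-\alpha}]$ is a line. Then this line is closed under the $p$-map.
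\end{lem}

\begin{proof} As $G$ is simple, it is a normal subgroup of an adjoint simple group $S$. By \cite[\S 13]{Hu} there is a maximal torus $T$ of $S$ with $\tor\subseteq\Lie(T)$. The spaces $\g_{\pm\alpha}$ are $T$-stable and contain no non-zero $T$-fixed vector, so they are sums of root spaces of $T$. Their bracket is thus defined over $\mathbb F_p$ with respect to a Chevalley basis. A line of $\Lie(T)$ which is defined over $\mathbb F_p$ is closed under the $p$-map.
\end{proof}

The Lie algebras in the next two examples belong to the known families of Kostrikin \cite{Ko} and Weisfeiler--Kac \cite{WK} respectively. We give models in which the required gradings are visible.

\begin{example}\label{three} Let $F:=\overline{\mathbb F}_3$ and $\varepsilon\in F\setminus\mathbb F_3$. Let $V:=F^4$, with orthonormal basis $e_1,\dots,e_4$. Identify $\bigwedge^2V$ with $\mathfrak{so}(V)$ by $(v\wedge w)u=\langle w,u\rangle v-\langle v,u\rangle w$. The Hodge operator $*$ has eigenvalues $\pm1$, and its eigenspaces are two commuting copies of $\mathfrak{sl}_2$. Let $\g:=\mathfrak{so}(V)\oplus V$, with the natural action of $\mathfrak{so}(V)$ and with
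$$[v,w]:=(1+\varepsilon*)(v\wedge w)\qquad(v,w\in V).$$

The bracket is $\SO(V)$-equivariant, so the Jacobi identity need only be checked on $u,v,w\in V$. The cyclic sum of $(v\wedge w)u$ is $0$. The expression $(*(v\wedge w))u$ is alternating, so its cyclic sum is $3(*(v\wedge w))u=0$. Also $(\ad v)^2w=\langle v,v\rangle w-\langle v,w\rangle v$, from which $(\ad v)^3=\langle v,v\rangle\ad v$. So $\g$ is restricted, with $v^{[3]}=\langle v,v\rangle v$. As an $\mathfrak{so}(V)$-module, $\g$ is the sum of three non-isomorphic simple modules. Each generates $\g$ as an ideal, so $\g$ is simple.

The diagonal sign matrices in $\SO(V)$ give a $(\mathbb Z/2)^3$-grading. Its components are the four lines $Fe_i$ and the three planes spanned by $e_i\wedge e_j$ and $*(e_i\wedge e_j)$. All of these are toral, so Lemma \ref{loop} applies.

Let $h_1,h_2$ be the standard toral elements of the two copies of $\mathfrak{sl}_2$. They span a self-centralising toral subalgebra, whose eight root spaces are lines. For the weight $\alpha=(1,1)$, the space $[\g_\alpha,\g_{-\alpha}]$ is spanned by $(1+\varepsilon)h_1+(1-\varepsilon)h_2$. Since $\varepsilon\notin\mathbb F_3$, it is not closed under the $p$-map.
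\end{example}

\begin{example}\label{two} Let $F:=\overline{\mathbb F}_2$ and $\varepsilon\in F\setminus\mathbb F_2$. For $3\times3$ matrices, let $x^\#$ be the adjugate of $x$, and put $x\times x':=(x+x')^\#+x^\#+x'^\#$ and $x_0:=x+\tr(x)I$. Let $\g:=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0:=\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ and $\g_{\pm1}$ are two copies of the space of all $3\times3$ matrices. For $(a,b)\in\g_0$, $x,x'\in\g_1$ and $y,y'\in\g_{-1}$, define
\begin{gather*}
[(a,b),x]:=ax+xb,\qquad[(a,b),y]:=by+ya,\qquad[x,y]:=\big(\varepsilon(xy)_0,\,(1+\varepsilon)(yx)_0\big),\\
[x,x']:=x\times x'\in\g_{-1},\qquad[y,y']:=y\times y'\in\g_1.
\end{gather*}

This bracket is equivariant for $\SL_3\times\SL_3$. We claim that $(\ad x)^2=\ad(x^\#)$ for $x\in\g_{\pm1}$, where $x^\#$ is placed in $\g_{\mp1}$. On $\g_0$ this is equivariance of the adjugate. On $\g_{\pm1}$ it holds because $x(x\times x')+x'x^\#$ and $(x\times x')x+x^\#x'$ are scalars. On $\g_{\mp1}$ it is the identity
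$$xyx+\tr(xy)x=x^\#\times y,$$
which by equivariance and density reduces to the case $x=I$. Equivariance and the polarisation of the claim give the Jacobi identity. So $\g$ is a restricted Lie algebra, with $x^{[2]}=x^\#$. It is the sum of four non-isomorphic simple $\g_0$-modules, each of which generates $\g$ as an ideal. Hence $\g$ is simple.

Let $X$ be a cyclic permutation matrix and let $Y:=\mathrm{diag}(1,\omega,\omega^2)$, where $\omega$ has order $3$. Conjugation by $X$ and $Y$ on all four summands, together with the $\mathbb Z/3$-grading above, gives a $(\mathbb Z/3)^3$-grading. A non-zero homogeneous element of $\g_{\pm1}$ is a multiple of some $X^iY^j$. A non-zero homogeneous element of $\g_0$ is a pair of multiples of some $X^iY^j$. These matrices are invertible, so Lemma \ref{loop} applies.

The diagonal matrices in $\g_0$ form a self-centralising toral subalgebra. The two copies of the matrix unit $E_{11}$ in $\g_{\pm1}$ span a root space $\g_\alpha=\g_{-\alpha}$. Their bracket is $(\varepsilon h,(1+\varepsilon)h)$, where $h:=E_{22}+E_{33}$. Since $\varepsilon\notin\mathbb F_2$, the line it spans is not closed under the $p$-map.
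\end{example}

\underline{Proof of Theorem \ref{sharp}.}

\begin{proof} (a). Apply Lemmas \ref{loop} and \ref{coroot} to Examples \ref{three} and \ref{two}.

(b). We extend the construction of \cite[Ex.\ 3.3]{Se}. Let $\mathfrak q$ be a restricted Lie algebra, with linear coordinates $x_1,\dots,x_m$, and take $a\in k\setminus k^p$. Let $\g:=\mathfrak q\oplus kz_1\oplus\dots\oplus kz_m$ with each $z_i$ central, and define
$$\Big(x+\sum_ic_iz_i\Big)^{[p]}:=x^{[p]}+\sum_i(ax_i^p+c_i^p)z_i.$$
This is a $p$-map, as the added term is $p$-semilinear with central values. If the right hand side is $0$ then $x_i=c_i=0$ for all $i$, because $a\notin k^p$. So the associated group of height $1$ is tame, and $\mathfrak q$ is a central quotient of $\g$.

(c). Embed the given group $Q$ in $\GL_{p^r}$ for some $r\geq1$. By class field theory there is a central division $k$-algebra $D$ of degree $p^r$. Any unipotent subgroup of $\GL_1(D)$ fixes a non-zero element of $D$ under left multiplication. This element is invertible, so $\GL_1(D)$ is tame.

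Base change by the Frobenius map of $k$ acts on the Brauer group as multiplication by $p$ \cite[\S 4.1]{Ja}. So $D^{(p^r)}$ is split, and the $r$'th relative Frobenius map is an isogeny $\GL_1(D)\to\GL_{p^r}$ with infinitesimal kernel. The preimage of $Q$ is the required tame group.
\end{proof}

\end{document}
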